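# Non-extremal covering families of lines on Fano manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonavero, Casagrande and Druel asked whether a covering quasi-unsplit family of rational curves always spans an extremal ray of the Mori cone. Tsukioka asked whether the pseudoindex of a Fano manifold is always the length of an extremal ray. We answer both questions negatively. We construct Fano manifolds covered by lines on which every extremal curve has degree larger than any prescribed number. For the first question we also give a smooth rational counterexample of dimension five, the smallest possible dimension.

## 1. Introduction

We work over $\mathbb C$. A *family of rational curves* on a smooth projective variety $X$ is an irreducible component $V$ of $\operatorname{RatCurves}^n(X)$. It is *unsplit* if it is proper, and *covering* if its curves cover $X$. We write $f_V$ for the dimension of a general equivalence class of points joined by chains of curves of $V$.

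**Question 1** (Bonavero–Casagrande–Druel [BCD]). If $V$ is unsplit and covering, is $\mathbb R_{\ge0}[V]$ an extremal ray of $\overline{\mathrm{NE}}(X)$?

The question is posed in [BCD] for the larger class of quasi-unsplit families on normal varieties. The best previous results are all positive. Put $n=\dim X$.

- The answer is yes if $f_V\ge n-3$, hence if $n\le4$, and also if $X$ is toric [BCD].
- Suppose that $V$ has degree one for an ample line bundle. Beltrametti, Sommese and Wiśniewski [BSW] proved extremality when $-K_X\cdot V\ge(n+2)/2$. Novelli and Occhetta [NO] improved this to $-K_X\cdot V\ge(n-1)/2$.

Now let $X$ be Fano. Its *pseudoindex* $\iota(X)$ is the least anticanonical degree of a rational curve. Let $\ell(X)$ be the least anticanonical degree of a rational curve whose class lies in an extremal ray.

**Question 2** (Tsukioka [Ts]). Is $\iota(X)=\ell(X)$ for every Fano manifold $X$?

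Tsukioka proved this for Fano fourfolds with a birational contraction. He also records it for toric Fano manifolds.

To my knowledge, both questions have remained open. We prove the following.

**Theorem A.** *Let $m\ge1$ and $s\ge2$ be integers. There are a Fano manifold $X$ of Picard number at most $5$ and a very ample line bundle $L$ with $-K_X=mL$ such that:*

1. *$X$ contains lines, that is, curves of $L$-degree one. If $m\ge2$, it has an unsplit covering family of lines.*
2. *No curve of $L$-degree less than $s$ has its class in an extremal ray of $\overline{\mathrm{NE}}(X)$.*

*In particular, $\iota(X)=m$ and $\ell(X)\ge ms$.*

So Question 1 fails even for lines on an embedded Fano manifold. Question 2 fails for every value of the pseudoindex, and $\ell(X)$ cannot be bounded in terms of $\iota(X)$ and the Picard number.

**Theorem B.** *For every $m\ge2$ there is a smooth rational projective variety $X$ of dimension $2m+1$ with an unsplit covering family $V$ of smooth rational curves such that $-K_X\cdot V=m$, $f_V=m-1$, and $\mathbb R_{\ge0}[V]$ is not extremal. Question 1 has a negative answer in every dimension $n\ge5$.*

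Together with [BCD], this shows that Question 1 has a positive answer in dimension $n$ exactly when $n\le4$. It also shows that the degree-one hypothesis in [NO] cannot be weakened to unsplitness.

### The method

We use minimal horizontal curves, as in Fujita's inductive approach to the Mukai conjecture [Fu, §4], which builds on [BCDD, §2]. Let $X=\mathbb P(E)\to Y$ be a projective bundle, and let $E$ have splitting type $e_1\le\dots\le e_m$ on a rational curve $C$. The smallest summand defines a *minimal horizontal curve* $\widetilde C$ over $C$, and

$$-K_X\cdot\widetilde C=-K_Y\cdot C-\sum_i(e_i-e_1).$$

Thus positivity descends from $X$ to $Y$, and a large pseudoindex forces $E$ to be balanced, or nearly so.

We prescribe balanced splitting along some projective spaces in $Y$, but let the rank of $E$ jump by $c$ along some of them. There the formula becomes

$$-K_X\cdot\widetilde C=-K_Y\cdot C+c.$$

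Now $X$ can be projective, or even Fano, although $Y$ carries a numerically trivial effective $1$-cycle. The minimal horizontal lift of that cycle is numerically proportional to a line in a fibre. Such lines are therefore not extremal, although their family is proper.

Sheaves with smooth projectivization are the Bănică sheaves of [BW]. The base in Theorem B combines Hironaka's non-projective gluing [Ha, Appendix B] with Kawamata's blow-up construction of small contractions [Ka]. The base in Theorem A comes from Oda's non-projective toric threefold [Od, §2.3], by the standard device of replacing Cox variables with blocks of variables.

## 2. Scrolls over small resolutions

Projectivizations are in Grothendieck's sense, and we write line bundles additively. Let $Q_{p,q}$ be the variety of $p\times q$ matrices of rank at most one. Put

$$T_{p,q}=\big((\mathbb C^p\setminus 0)\times\mathbb C^q\big)/\mathbb C^*,$$

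where $\mathbb C^*$ acts with weights $1$ and $-1$. This is the total space of $\mathcal O_{\mathbb P^{p-1}}(-1)^{\oplus q}$. For $p,q\ge2$, the map $(x,z)\mapsto x\otimes z$ is a small resolution $T_{p,q}\to Q_{p,q}$. Its scheme-theoretic fibre over the vertex is the zero section.

A *small model* is a morphism $g\colon Y\to W$ from a smooth complete variety to a projective variety with the following property. Every nonempty scheme-theoretic fibre is a reduced point, apart from finitely many *exceptional fibres* $P$. Each of these is a projective space of positive dimension with

$$N_{P/Y}\cong\mathcal O_P(-1)^{\oplus q_P},\qquad q_P\ge2.$$

Let $Y^\circ$ be the complement of the exceptional fibres, and let $\lambda_P$ be a line in $P$.

We call a line bundle $D$ on $Y$ *well generated* if the following hold.

- **(G1)** Its global sections generate it on $Y^\circ$.
- **(G2)** For every exceptional fibre $P$, the map $H^0(Y,D)\to H^0(P,D|_P)$ is surjective.
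- **(G3)** If $D\cdot\lambda_P=-1$, so that every section vanishes on $P$, then the normal derivative $H^0(Y,D)\to H^0(P,N_{P/Y}^\vee\otimes D)\cong\mathbb C^{q_P}$ is surjective.

**Lemma 2.1.** *Let $H$ be the pullback of an ample line bundle on $W$. For every $D$, the bundle $D+kH$ is well generated for $k\gg0$.*

*Proof.* Away from the images of the exceptional fibres, $g$ is a closed immersion. So (G1) follows from Serre's theorem applied to $g_*\mathcal O(D)$.

Let $P=g^{-1}(w)$ be exceptional, with ideal $I$. If $D\cdot\lambda_P\le-2$, there is nothing to prove at $P$. Otherwise put $F=\mathcal O(D)$ when $D\cdot\lambda_P\ge0$, and $F=I\otimes\mathcal O(D)$ when $D\cdot\lambda_P=-1$. Each $I^jF/I^{j+1}F$ is a sum of line bundles of nonnegative degree on $P$, so its $H^1$ vanishes. By the theorem on formal functions, $g_*F\otimes\mathbb C(w)\to H^0(F/IF)$ is surjective. Now apply Serre's theorem to $g_*F$. ∎

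**Proposition 2.2.** *Let $g\colon Y\to W$ be a small model. Let $\mathcal A=\bigoplus A_\alpha$ and $\mathcal B=\bigoplus B_\beta$ be sums of line bundles, of ranks $c\ge1$ and $c+m$ with $m\ge2$. Assume that every $B_\beta-A_\alpha$ is well generated. Assume also that each exceptional fibre $P$ satisfies one of the following, for some integer $e_P$.*

- **(R)** *There is a fibrewise injective map $\mathcal A|_P\to\mathcal B|_P$ with cokernel $\mathcal O(e_P)^{\oplus m}$.*
- **(J)** *$\mathcal A|_P\cong\mathcal O(e_P+1)^{\oplus c}$, $\mathcal B|_P\cong\mathcal O(e_P)^{\oplus(c+m)}$, and $q_P\ge2c+m-1$.*

*Let $\sigma\colon\mathcal A\to\mathcal B$ be general. Put $E=\operatorname{coker}\sigma$ and $X=\mathbb P(E)$, with projection $\pi\colon X\to Y$ and tautological class $\xi$. Then:*

**(a)** *$\pi^{-1}(P)\cong P\times\mathbb P^{m_P-1}$, and $\xi$ restricts to $\mathcal O(e_P,1)$. Here $m_P=m$ in case (R) and $m_P=m+c$ in case (J).*

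**(b)** *$X$ is a smooth complete variety birational to $Y\times\mathbb P^{m-1}$. Moreover,*

$$\operatorname{Pic}X=\pi^*\operatorname{Pic}Y\oplus\mathbb Z\xi,\qquad -K_X=m\xi-\pi^*(K_Y+\det\mathcal B-\det\mathcal A).$$

*If $X$ is projective, then also:*

**(c)** *The lines in general fibres of $\pi$ belong to an unsplit covering family $V$. All its members are lines in fibres of $\pi$. We have $-K_X\cdot V=m$ and $f_V=m-1$.*

**(d)** *Suppose that $\sum_i\lambda_{P_i}\equiv0$ on $Y$, with $\lambda_{P_1}\not\equiv0$. Put $\widetilde\lambda_P=\lambda_P\times\{\mathrm{pt}\}$. Then*

$$\sum_i\widetilde\lambda_{P_i}\equiv\Big(\sum_ie_{P_i}\Big)[V],$$

*and $\mathbb R_{\ge0}[V]$ is not extremal.*

*Proof.* (a) In case (J) we have $\sigma|_P=0$, so $E|_P=\mathcal B|_P$.

In case (R), the maps with the stated property form a nonempty open subset of $\operatorname{Hom}(\mathcal A|_P,\mathcal B|_P)$. Indeed, fibrewise injectivity is open, and $\mathcal O(e_P)^{\oplus m}$ is rigid because $H^1(P,\mathcal O_P)=0$. By (G2), a general $\sigma$ restricts to a map in this subset.

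In both cases $E|_P\cong\mathcal O(e_P)^{\oplus m_P}$, which proves (a).

(b) The scheme $X\subset\mathbb P(\mathcal B)$ is the zero scheme of the section of $\mathcal A^\vee\otimes\mathcal O(1)$ induced by $\sigma$. We show that it is smooth of codimension $c$.

Over $Y^\circ$, such sections generate this bundle by (G1), so Bertini's theorem applies. Near a fibre of type (R), the map $\sigma$ is fibrewise injective and $X$ is a projective bundle.

Let $P$ have type (J), and put $q=q_P$. By (G3), the normal derivative of $\sigma$ along $P$ is a general element

$$\tau\in\operatorname{Hom}(\mathbb C^c,\mathbb C^{c+m}\otimes\mathbb C^q).$$

A point of $\pi^{-1}(P)$ is a pair $(x,[y])$, where $y$ is a nonzero linear form on $\mathbb C^{c+m}$. The differentials of the $c$ equations at this point are given by

$$(y\otimes1)\circ\tau\colon\mathbb C^c\to\mathbb C^q\cong N^\vee_{P/Y}|_x.$$

For fixed $y$, failure of injectivity has codimension $q-c+1\ge c+m$ in the space of all $\tau$. Since $[y]$ varies in a space of dimension $c+m-1$, a general $\tau$ gives an injective map for every $y$. This proves smoothness along $\pi^{-1}(P)$.

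Let $Y'\subset Y$ be the open set where $\sigma$ is fibrewise injective. By (G1), the locus in $Y^\circ$ where its kernel has dimension $j\ge1$ is empty or of codimension $j(m+j)$. Its preimage then has codimension $j(m+j)-j\ge2$ in $X$. The preimage of a fibre of type (J) has codimension $q_P-c\ge2$.

Thus $Y\setminus Y'$ and $X\setminus\pi^{-1}(Y')$ both have codimension at least two. Over $Y'$, the scheme $X$ is the projectivization of a vector bundle of rank $m$. Irreducibility and the remaining assertions of (b) follow.

(c) The relative Grassmannian of rank-two quotients of $E$ is proper over $Y$. Let $G$ be the closure in it of the part over $Y'$. Then $G$ is a complete irreducible variety of dimension $\dim Y+2(m-2)$. It parametrizes distinct lines in fibres of $\pi$, and these cover $X$.

A line in a fibre over $Y'$ has normal bundle $\mathcal O(1)^{\oplus(m-2)}\oplus\mathcal O^{\oplus\dim Y}$. Its space of sections has dimension $\dim G$. Hence the image of $G$ is an irreducible component of the Hilbert scheme of $X$, consisting entirely of smooth rational curves. Its normalization is the required proper component $V$ of $\operatorname{RatCurves}^n(X)$. The values of $-K_X\cdot V$ and $f_V$ are read off from a general fibre.

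(d) Both sides have degree zero on $\pi^*\operatorname{Pic}Y$ and degree $\sum e_{P_i}$ on $\xi$. By (b), they are numerically equivalent. If $\mathbb R_{\ge0}[V]$ were extremal, it would contain $[\widetilde\lambda_{P_1}]$. The projection formula would then give $\lambda_{P_1}\equiv0$, a contradiction. ∎

## 3. Proof of Theorem B

Fix $m\ge2$, and take indices $i=0,\dots,m$ modulo $m+1$.

### The base

Choose distinct points $o_i\in\mathbb P^2$, no three collinear, and distinct points $o_i'\in\mathbb P^m$. In $U=\mathbb P^2\times\mathbb P^m$ put

$$S_i=\{o_i\}\times\mathbb P^m,\qquad C_i=\overline{o_{i-1}o_i}\times\{o_i'\}.$$

The only intersections among these subvarieties are the $2m+2$ points $S_i\cap C_i$ and $S_i\cap C_{i+1}$. Let $W$ be the blow-up of $U$ along their reduced union.

Near an intersection point there are affine coordinates $x,y,z_1,\dots,z_m$ in which

$$S=\{x=y=0\},\qquad C=\{y=z_1=\dots=z_m=0\}.$$

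The ideal of the union is $(y,xz_1,\dots,xz_m)$. The blow-up chart of the generator $xz_j$ is smooth, with coordinates $x$, $z_j$, $y/(xz_j)$ and the $z_l/z_j$ for $l\ne j$. The chart of the generator $y$ is

$$\operatorname{rank}\begin{pmatrix}x&t_1&\cdots&t_m\\ y&z_1&\cdots&z_m\end{pmatrix}\le1,\qquad t_j=xz_j/y.$$

So $W$ has exactly $2m+2$ singular points. Each is Zariski locally the vertex of $Q_{2,m+1}$.

Resolve the point over $S_i\cap C_{i+1}$ by $T_{2,m+1}$. Resolve the point over $S_i\cap C_i$ by the other small resolution, $T_{m+1,2}$. These resolutions glue to a smooth variety $Y$ proper over $W$. We obtain a small model $g\colon Y\to W$, with $Y$ rational of dimension $m+2$. Its exceptional fibres are:

- $\Gamma_i\cong\mathbb P^1$ over $S_i\cap C_{i+1}$, with normal bundle $\mathcal O(-1)^{\oplus(m+1)}$;
- $\Pi_i\cong\mathbb P^m$ over $S_i\cap C_i$, with normal bundle $\mathcal O(-1)^{\oplus2}$.

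Let $\lambda_i$ be a line in $\Pi_i$. The fibres of $Y\to U$ have dimension at most $m$. Hence its only exceptional prime divisors are the divisors $F_i$ over $S_i$ and $G_i$ over $C_i$. Together with $\operatorname{Pic}U$, they generate $\operatorname{Pic}Y$.

Write the matrix above as $(\alpha_a\beta_b)$, with $0\le a\le1$ and $0\le b\le m$. The divisor over $S$ is $\{\beta_0=0\}$, and the divisor over $C$ is $\{\alpha_1=0\}$. Therefore

$$F_i\cdot\Gamma_i=-1,\quad G_{i+1}\cdot\Gamma_i=1,\quad F_i\cdot\lambda_i=1,\quad G_i\cdot\lambda_i=-1.$$

All other intersections of these curves with the generators of $\operatorname{Pic}Y$ vanish. The displayed numbers form the incidence matrix of an oriented cycle of length $2m+2$. Consequently

$$\sum_{i=0}^m(\Gamma_i+\lambda_i)\equiv0,\tag{3.1}$$

and every assignment of integers with sum zero to these curves is realized by the degrees of a divisor.

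### The scroll

Let $H$ be the pullback of an ample bundle on $W$, and put

$$M=kH-\sum_{i=0}^m i\,(F_i+G_i),\qquad k\gg0.$$

By Lemma 2.1, $M$ is well generated. Its degrees are

$$M\cdot\lambda_i=0,\qquad M\cdot\Gamma_i=-1\quad(0\le i<m),\qquad M\cdot\Gamma_m=m.$$

Apply Proposition 2.2 with $\mathcal A=\mathcal O(-M)$ and $\mathcal B=\mathcal O^{\oplus(m+1)}$, so that $c=1$. Its hypotheses hold:

- Each $\Pi_i$ satisfies (R) with $e=0$.
- For $i<m$, the curve $\Gamma_i$ satisfies (J) with $e=0$, since $q=m+1=2c+m-1$.
- The curve $\Gamma_m$ satisfies (R) with $e=1$. This follows from the exact sequence $0\to\mathcal O(-m)\to\mathcal O^{\oplus(m+1)}\to\mathcal O(1)^{\oplus m}\to0$ given by the monomials of degree $m$.

We get a smooth complete rational variety $X$ of dimension $2m+1$.

To prove that $X$ is projective, choose a divisor $D$ on $Y$ of degree $-(2m+1)$ on $\Gamma_m$ and degree $1$ on the other curves in (3.1). By Proposition 2.2(a), the bundle $(2m+2)\xi+\pi^*D$ restricts to $\mathcal O(1,2m+2)$ over every exceptional fibre. The other fibres of $g\pi$ are projective spaces on which $\xi=\mathcal O(1)$. So this bundle is ample on every fibre of the proper morphism $g\pi$, hence relatively ample [La, Theorem 1.7.8]. As $W$ is projective, so is $X$.

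Proposition 2.2(c), (d) and relation (3.1) now give the required family, with

$$[V]\equiv\sum_{i=0}^m(\widetilde\Gamma_i+\widetilde\lambda_i).$$

The case $m=2$ is a fivefold $X$. For $n>5$, take $X\times\mathbb P^{n-5}$ with the family $V\times\mathbb P^{n-5}$. This family is unsplit and covering, and its class decomposes in the same way. ∎

## 4. Non-projective bases with large anticanonical class

To obtain a Fano scroll we will arrange that $-K_Y=\det\mathcal B-\det\mathcal A$. For this we need to increase $-K_Y$ without increasing the twists needed for generation.

Let $\Lambda$ be the lattice with basis $h,f_0,f_1,f_2$. From now on, the index $i$ is taken modulo $3$. Put

$$H=4h-f_0-f_1-f_2.$$

Define linear forms $d_i\colon\Lambda\to\mathbb Z$ by

$$d_i(h)=0,\qquad d_i(f_{i-1})=1,\qquad d_i(f_i)=-1,\qquad d_i(f_{i+1})=0.$$

Then $d_i(H)=0$ and $d_0+d_1+d_2=0$.

**Proposition 4.1.** *There are nonnegative integers $k_0$ and $k(D)$, for $D\in\Lambda$, with the following property. For all integers $\delta\ge0$ and $\nu\ge\delta+2$, there is a small model $g\colon Y\to W$ with $\dim Y=10\nu-7$, together with a surjection $\Lambda\to\operatorname{Pic}Y$, such that:*

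1. *The exceptional fibres have three types $i=0,1,2$, and each type occurs. A class $D\in\Lambda$ has degree $d_i(D)$ on a line in a fibre of type $i$. All exceptional fibres have dimension at least $2$. Those of type $0$ have codimension $5\nu-3+2\delta$.*
2. *$-K_Y=2\delta(f_0-f_2)+\nu H$.*
3. *$H$ is the pullback of a globally generated ample line bundle on $W$ whose $k_0$-th power is very ample.*
4. *$D+kH$ is well generated for all $k\ge k(D)$.*

It is essential that $k_0$ and $k(D)$ do not depend on $\nu$.

*Proof.* Put $(\delta_0,\delta_1,\delta_2)=(\delta,0,-\delta)$ and

$$a_i=2\nu-1+\delta_i,\qquad b_i=3\nu-2-\delta_i,\qquad t=a_i+b_i=5\nu-3.$$

All $a_i$ and $b_i$ are at least $2$.

**Step 1: the variety $W$.** Let $\mathcal R$ be the polynomial ring in three blocks $u_i$ of $a_i$ variables, three blocks $w_i$ of $b_i$ variables, and one variable $v$. Grade it by

$$\deg u_i=f_i,\qquad\deg w_i=h-f_i,\qquad\deg v=h-f_0-f_1-f_2.$$

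The linear form $h\mapsto4$, $f_i\mapsto1$ is positive on these degrees. Hence

$$W=\operatorname{Proj}\bigoplus_{k\ge0}\mathcal R_{kH}$$

is a projective toric variety.

Let $u_i'$ and $w_i'$ denote arbitrary single variables from the respective blocks. The following *chart monomials* have degree $H$:

$$\text{(I)}\ \ v^4(u_0'u_1'u_2')^3,\qquad \text{(II}_i)\ \ u_i'w_i'\cdot w_0'w_1'w_2',\qquad \text{(III}_i)\ \ v(u_{i+1}'w_{i+1}')^3.$$

Every monomial of degree $kH$, with $k>0$, contains all the variables of some chart monomial. To see this, let $\alpha_i,\beta_i,\gamma$ be its total degrees in $u_i,w_i,v$. Comparing degrees in $\Lambda$ gives

$$\beta_i=\alpha_i+k-\gamma,\qquad \alpha_0+\alpha_1+\alpha_2=k+2\gamma>0.$$

We get type II if $\gamma=0$, type III if $0<\gamma\le k$, and type I if $\gamma>k$.

So $W$ is covered by the charts $W_\mu=\operatorname{Spec}\mathcal R[\mu^{-1}]_0$, where $\mu$ runs over the chart monomials. In particular, $H$ defines a globally generated ample line bundle on $W$.

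In types I and II, the degrees of the four variables of $\mu$ form a basis of $\Lambda$. Setting these variables equal to $1$ identifies $W_\mu$ with an affine space.

In type $\mathrm{III}_i$, the degrees of the three variables of $\mu$ form a basis of $\ker d_i$. After setting them equal to $1$, a one-dimensional torus remains, acting with weights $d_i$. The weight is $1$ on $x=(u_{i-1},w_i)$, it is $-1$ on $z=(u_i,w_{i-1})$, and it is $0$ on the other $t-2$ variables. Thus

$$W_\mu\cong\mathbb A^{t-2}\times Q_{p_i,q_i},\qquad p_i=a_{i-1}+b_i,\quad q_i=a_i+b_{i-1}.$$

**Step 2: a small resolution.** Let $\Omega\subset\operatorname{Spec}\mathcal R$ be the open set where some chart monomial is nonzero and $(u_{i-1},w_i)\ne0$ for every $i$. The second requirement is automatic in types I and II. In type $\mathrm{III}_i$ it says exactly that $x\neq0$.

The torus with character lattice $\Lambda$ therefore acts freely on $\Omega$. The quotient $Z$ has a morphism $g\colon Z\to W$ which is an isomorphism over the charts of types I and II. Over a chart of type $\mathrm{III}_i$, it is

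$$\mathbb A^{t-2}\times T_{p_i,q_i}\longrightarrow\mathbb A^{t-2}\times Q_{p_i,q_i}.\tag{4.1}$$

Hence $g$ is proper, and $Z$ is a smooth complete toric variety of dimension $3t-3$. Each $D\in\Lambda$ defines a line bundle on $Z$, and $-K_Z$ is the sum of the degrees of all the variables.

The exceptional locus of $g$ is the disjoint union of the three sets $\Delta_i=\{u_i=w_{i-1}=0\}$. The set $\Delta_i$ is a $\mathbb P^{p_i-1}$-bundle over

$$\Sigma_i=g(\Delta_i)\cong\mathbb P^{a_{i+1}-1}\times\mathbb P^{b_{i+1}-1},\qquad\dim\Sigma_i=t-2.$$

The class $D$ has degree $d_i(D)$ on lines in its fibres.

**Step 3: the variety $Y$.** The space $\mathcal R_h$ is spanned by the monomials $u_i'w_i'$ and $vu_0'u_1'u_2'$. On each chart one of these is invertible. So this linear system is base point free and is pulled back from $W$. It embeds the charts of type I, and it cuts out the complete system $|\mathcal O(1,1)|$ on $\Sigma_i$.

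Let $Y\subset Z$ be the intersection of $t-2$ general members. By Bertini's theorems, $Y$ is smooth and irreducible of dimension $2t-1=10\nu-7$.

The equations cut each $\Sigma_i$ transversally in a nonempty finite set. Since they are pulled back from $W$, every nonempty scheme-theoretic fibre of $Y\to W$ is a full fibre of $Z\to W$.

Let $P$ be the fibre over one of these points of $\Sigma_i$. By transversality, the Jacobian of the equations with respect to the factor $\mathbb A^{t-2}$ in (4.1) is invertible along $P$. So the projection from $Y$ to $T_{p_i,q_i}$ is étale along $P$, and it identifies $P$ with the zero section. In particular,

$$N_{P/Y}\cong\mathcal O(-1)^{\oplus q_i},$$

and the variables $z$ are normal coordinates. Since $p_i\ge4$ and $q_0=t+2\delta$, we have a small model satisfying (1).

Adjunction gives

$$-K_Y=\sum_i(a_i-b_i-1)f_i+\Big(\sum_ib_i+3-t\Big)h=\sum_i(2\delta_i-\nu)f_i+4\nu h.$$

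This proves (2).

**Step 4: $\Lambda$ generates $\operatorname{Pic}Y$.** Let $O\subset Z$ be the union of the charts of type I. It is a vector bundle of rank $b=\sum b_i=9\nu-6$ over $\mathbb B=\prod_i\mathbb P^{a_i-1}$, with fibre coordinates $w$. The generators of $\operatorname{Pic}\mathbb B$ pull back to $f_0,f_1,f_2$.

The complement of $O$ is the union of the divisor $\{v=0\}$ and the sets $\{u_i=0\}$. The latter meet the general $Y$ in codimension at least two. Under $|h|$, the divisor $\{v=0\}$ maps onto the join of three Segre varieties, which has dimension $3t-4>t-2$. By Bertini, $Y\cap\{v=0\}$ is therefore a smooth irreducible divisor. Its class is $h-f_0-f_1-f_2$.

The equations of $Y$ have the form

$$\sum_i\varphi_{ji}(u_i,w_i)+v\,\psi_j(u_0,u_1,u_2)=0,\qquad 1\le j\le t-2,$$

with $\varphi_{ji}$ bilinear and $\psi_j$ trilinear. On a fibre of $O\to\mathbb B$ they are affine-linear in $w$. Their linear part is a $(t-2)\times b$ matrix.

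Fix a point of $O$. The condition that this matrix has rank less than $t-2$ there involves only the $\varphi_{ji}$, and it has codimension $b-t+3=4\nu$. For any choice of the $\varphi_{ji}$, the condition that the point lies on $Y$ imposes $t-2$ independent conditions on the $\psi_j$. By a dimension count, the rank drops on a general $Y\cap O$ only in codimension at least $4\nu\ge2$.

The rest of $Y\cap O$ is an affine-space bundle over an open subset of $\mathbb B$. Its Picard group is generated by the $f_i$. The only prime divisor we have removed from $Y$ is $Y\cap\{v=0\}$. Hence $\Lambda\to\operatorname{Pic}Y$ is surjective.

**Step 5: uniform generation.** Fix $D\in\Lambda$ and $e\ge0$. Let $\mu$ be a chart monomial. Let $\zeta$ be a monomial of total degree at most $e$ such that $D-\deg\zeta$ lies in the lattice spanned by the degrees of the variables of $\mu$. There is a unique Laurent monomial $\eta$ in those variables with $\deg(\eta\zeta)=D$.

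The exponents of $\eta$ depend only on $D$, on $\deg\zeta$, and on which of the seven types $\mu$ has. There are only seven degrees of variables. So these exponents are bounded in terms of $D$ and $e$, independently of the sizes of the blocks. For every $k$ above such a bound,

$$\mu^k\eta\zeta\in\mathcal R_{D+kH}.$$

This section becomes $\zeta$ when the variables of $\mu$ are set equal to $1$.

We apply this observation as follows.

- In types I and II, take $\zeta=1$. The section generates $D+kH$ on the chart.
- In type $\mathrm{III}_i$ with $d=d_i(D)\ge0$, take all monomials of degree $d$ in $x$. The sections generate over the chart. They restrict to a basis of $H^0(P,\mathcal O(d))$ on each exceptional fibre $P$ over it.
- In type $\mathrm{III}_i$ with $d<0$, take all monomials of degree $-d$ in $z$. The sections generate over the chart away from $\Delta_i$. If $d=-1$, their normal derivatives form a basis of $H^0(P,N^\vee_{P/Y}(-1))$, by Step 3.

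This proves (4), with $k(D)$ depending only on $D$.

Finally take $D=0$. The coordinate ring of every $W_\mu$ is generated by monomials $\zeta$ of total degree at most two. For a fixed $k_0$, all these generators are therefore ratios of elements of $\mathcal R_{k_0H}$ to $\mu^{k_0}$. So $\mathcal R_{k_0H}$ embeds $W$, which proves (3). ∎

## 5. Proof of Theorem A

Increasing $s$ strengthens the statement, so we may assume that $s$ is even. We first treat $m\ge2$.

### Choice of the bundles

Define elements of $\Lambda$ by

$$B_l=(s-l)f_0+(2s-l)f_2\quad(0\le l\le3s),\qquad A_l=B_l+f_2\quad(1\le l\le3s).$$

Their degrees are

$$\begin{aligned}(d_0,d_1,d_2)(B_l)&=(s,\ s-l,\ l-2s),\\ (d_0,d_1,d_2)(A_l)&=(s+1,\ s-l,\ l-2s-1).\end{aligned}\tag{5.1}$$

Choose an integer $k$ at least as large as all the constants $k(B_l)$ and $k(B_l-A_{l'})$ of Proposition 4.1. Then set

$$\kappa=k+k_0+2s,\qquad\delta=ms/2,\qquad\nu=m(\kappa+3sk).$$

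There is no circularity, since $k$ and $k_0$ do not depend on $\nu$. We have $\nu\ge2ms\ge\delta+2$. Let $g\colon Y\to W$ be the corresponding small model, and put

$$\mathcal B=\bigoplus_{l=0}^{3s}\mathcal O(B_l+\kappa H)^{\oplus m},\qquad \mathcal A=\bigoplus_{l=1}^{3s}\mathcal O\big(A_l+(\kappa-k)H\big)^{\oplus m}.$$

These bundles have ranks $c+m$ and $c=3ms$. The differences $B_l-A_{l'}+kH$ are well generated.

Let $P$ be a fibre of type $0$. By (5.1),

$$\mathcal A|_P\cong\mathcal O(s+1)^{\oplus c},\qquad\mathcal B|_P\cong\mathcal O(s)^{\oplus(c+m)}.$$

Also $q_P=5\nu-3+ms\ge11ms-3\ge2c+m-1$. So (J) holds with $e_P=s$.

Let $P$ be a fibre of type $1$ or $2$. By (5.1),

$$\mathcal A|_P\cong\bigoplus_{j=-2s}^{s-1}\mathcal O(j)^{\oplus m},\qquad\mathcal B|_P\cong\mathcal A|_P\oplus\mathcal O(s)^{\oplus m}.$$

So (R) holds with $e_P=s$.

Let $\pi\colon X=\mathbb P(E)\to Y$ be given by Proposition 2.2, and put $L=\xi$. The variety $X$ is smooth and complete, and its Picard group has rank at most $5$. We compute

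$$\begin{aligned}\det\mathcal B-\det\mathcal A&=m(B_0-3sf_2)+m(\kappa+3sk)H\\&=ms(f_0-f_2)+\nu H\\&=-K_Y.\end{aligned}$$

Proposition 2.2(b) therefore gives $-K_X=mL$.

### Very ampleness

Put $L_0=L-(\kappa-k)\pi^*H$. Sections of the bundle $\mathcal B_0=\bigoplus_l\mathcal O(B_l+kH)^{\oplus m}$ give sections of $L_0$. We claim that they embed every nonempty scheme-theoretic fibre of $g\pi$.

The fibre over a point of $g(Y^\circ)$ is a linear subspace of a fibre of $\mathbb P(\mathcal B_0)$. Here the claim follows from (G1).

Any other fibre is $P\times\mathbb P^{m_P-1}$, on which $L_0$ is the very ample bundle $\mathcal O(s,1)$. Since $H|_P$ is trivial, we have maps

$$H^0(Y,\mathcal B_0)\to H^0(P,\mathcal B|_P)\to H^0(P,E|_P)=H^0\big(P\times\mathbb P^{m_P-1},\mathcal O(s,1)\big).$$

The first is surjective by (G2). The second is an isomorphism in case (J). In case (R) it is surjective because $\dim P\ge2$ gives $H^1(P,\mathcal A|_P)=0$. This proves the claim.

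Thus $L_0$ is base point free. The resulting morphism $X\to\mathbb P(H^0(X,L_0))\times W$ is proper, injective and unramified, so it is a closed immersion. By Proposition 4.1(3), the bundle $L_1=L_0+k_0\pi^*H$ is very ample. Since $H$ is globally generated,

$$L=L_1+2s\,\pi^*H\tag{5.2}$$

is very ample too. So $X$ is a Fano manifold. By Proposition 2.2(c), it has an unsplit covering family $V$ of lines. This proves assertion (1).

### Extremal curves have large degree

Choose one exceptional fibre $P_i$ of each type, and a line $\lambda_i\subset P_i$. Since $\Lambda$ generates $\operatorname{Pic}Y$ and $d_0+d_1+d_2=0$, we have $\lambda_0+\lambda_1+\lambda_2\equiv0$. No $\lambda_i$ is numerically trivial, since $f_i\cdot\lambda_i=-1$. Proposition 2.2(d) gives

$$\widetilde\lambda_0+\widetilde\lambda_1+\widetilde\lambda_2\equiv3s\,[V],\tag{5.3}$$

and shows that $\mathbb R_{\ge0}[V]$ is not extremal.

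Let $C\subset X$ be an irreducible curve. There are three cases.

- If $\pi(C)$ is a point, then $[C]\in\mathbb R_{\ge0}[V]$ by Proposition 2.2(b).
- If $\pi(C)$ is a curve contracted by $g$, then $C$ lies in some $P\times\mathbb P^{m_P-1}$ and projects onto a curve in $P$. There $L=\mathcal O(s,1)$, so $L\cdot C\ge s$.
- If $g\pi(C)$ is a curve, then $\pi^*H\cdot C\ge1$, and (5.2) gives $L\cdot C>2s$.

So every curve of $L$-degree less than $s$ has its class in the non-extremal ray $\mathbb R_{\ge0}[V]$. This proves assertion (2). As $-K_X=mL$ and $X$ contains lines, we get $\iota(X)=m$ and $\ell(X)\ge ms$.

### The case $m=1$

Take the variety $X$ just constructed for $m=2$, and let $X'\in|L|$ be general. It is a Fano manifold with $-K_{X'}=L|_{X'}$ very ample. By the Lefschetz theorem, $\operatorname{Pic}X\cong\operatorname{Pic}X'$, so $N_1(X')=N_1(X)$.

The fibres of $\pi$ over $P_0$ are linear spaces of dimension at least two. Hence $X'$ contains lines, and their class is $[V]$. Each $P_i\times\{\mathrm{pt}\}$ also has dimension at least two. Its intersection with $X'$ therefore contains a curve, whose class is a positive multiple of $[\widetilde\lambda_i]$.

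By (5.3), the ray $\mathbb R_{\ge0}[V]$ is not extremal in $\overline{\mathrm{NE}}(X')$. Every curve on $X'$ of degree less than $s$ has its class in this ray. So $X'$ has all the required properties. ∎

**Remark.** In the scrolls of both theorems, any morphism to a projective variety that contracts the curves of $V$ also contracts the horizontal curves in Proposition 2.2(d). So $V$ has no geometric quotient in the sense of [BCD]. The Fano examples have large dimension, and we do not determine the smallest dimension of a Fano counterexample to either question.
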